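\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\red}{\operatorname{red}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}

\title{Optimal redundancy for a burst of unstable deletions\\
by linear hashing of local adjacencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unstable deletion removes an entry of a permutation and reveals only
the relative order of the other entries. We determine the leading term of
the optimal redundancy of permutation codes correcting a burst of at most
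$b$ such deletions. For every fixed $b$ it is $(b+1)\log_2n$, whereas
greedy selection gives $(b+2)\log_2n$. More generally, codes correcting $t$
bursts of unstable deletions or insertions exist with leading coefficient
$(b+2)t-1$, against a lower bound of $(b+1)t$. In particular, the
coefficient for $t$ unstable deletions drops from $3t$ to $3t-1$.
The proof builds on En Gad's random linear hashing of substring counts.
We hash the adjacencies between entries, and name each entry by the
descents that follow it. The conflicts that survive the hash split into
small blocks that do not interact, and one small set of colours serves all
blocks at once. This gives a Varshamov-type bound for every conflict graph
satisfying four locality conditions.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The problem}

We write a permutation of length $n$ as a list $\pi=\pi_1\cdots\pi_n$ of
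the numbers $1,\ldots,n$. Each \emph{entry} has a \emph{position} $i$ and a
\emph{value} $\pi_i$. The \emph{pattern} of a list of distinct numbers is
the permutation with the same relative order.

Fix integers $b,t\ge1$. A \emph{deletion burst} removes at most $b$
consecutive entries and replaces the remaining list by its pattern. For
example, removing $5,1$ from $35142$ leaves $342$, and the result is $231$.
An \emph{insertion burst} is the reverse of a deletion burst, and a
\emph{burst} is either of these. Such errors are called \emph{unstable},
or permutation-invariant, because the surviving values are renumbered.
They arise in rank modulation~\cite{RankMod,GabrysEtAl}, where a memory is
read by comparing the charges of its cells. If some cells are skipped, the
reader learns neither their positions nor their ranks.

Two permutations are \emph{confusable} if at most $t$ bursts applied to
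each can give the same result. A set $\cC$ of permutations of length $n$
\emph{corrects $t$ bursts} if its members are pairwise not confusable. Its
\emph{redundancy} is
\[
   \red(\cC)=\log n!-\log|\cC|.
\]
All logarithms are binary. Let $\red^*_{t,b}(n)$ be the smallest redundancy
of such a code. We ask for the coefficient of $\log n$ in this quantity.
Subscripts on $O(\cdot)$ list the parameters on which the implied constant
may depend.

\subsection{The bounds known}

A deletion burst is specified by one position. An insertion burst is
specified by one position and up to $b$ values. It follows that a
permutation is confusable with $O_{t,b}(n^{(b+2)t})$ others (see
Lemma~\ref{lem:match}), and greedy selection gives
\begin{equation}
   \red^*_{t,b}(n)\le(b+2)t\log n+O_{t,b}(1).
\label{eq:greedy}
\end{equation}
A standard packing argument, included in Section~\ref{sec:lower}, gives the
lower coefficient $(b+1)t$.

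Gabrys et al.~\cite{GabrysEtAl} constructed asymptotically optimal codes
for one unstable deletion, the case $t=b=1$. Codes for a burst of unstable
deletions were given by Chee, Vu and Zhang~\cite{CheeVuZhang} and by Chee
et al.~\cite{CheeEtAl}. For a burst of \emph{stable} deletions, where the
surviving values are kept, the optimal coefficient is known to be
$1$~\cite{SunZhangGe,WangBurst}. In the unstable model we know of no
earlier bound, explicit or not, with a coefficient below that
of~\eqref{eq:greedy} when $(t,b)\ne(1,1)$. For a single burst of length
$b\ge2$, this left the coefficient between $b+1$ and $b+2$.

\subsection{The result}

\begin{theorem}\label{thm:single}
For every fixed $b\ge1$,
\[
   \red^*_{1,b}(n)=(b+1)\log n+O_b\bigl(\sqrt{\log n\log\log n}\bigr).
\]
\end{theorem}

Thus the largest code correcting one burst has size $n!/n^{b+1+o(1)}$. The
code corrects bursts of every length up to $b$ and of either kind. The
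lower bound holds already for deletion bursts of length exactly $b$.
Theorem~\ref{thm:single} is the case $t=1$ of the following statement.

\begin{theorem}\label{thm:many}
For all fixed $t,b\ge1$ and all sufficiently large $n$,
\begin{align*}
   \red^*_{t,b}(n)&\le\bigl((b+2)t-1\bigr)\log n
        +O_{t,b}\bigl(\sqrt{\log n\log\log n}\bigr),\\
   \red^*_{t,b}(n)&\ge(b+1)t\log n-t\log\log n-O_{t,b}(1).
\end{align*}
\end{theorem}

For $t\ge2$ this improves the greedy code size by a factor $n^{1-o(1)}$,
but it does not determine the coefficient: the two bounds differ by $t-1$.
Both theorems concern existence, and we give no efficient encoder.

The saving of one in the coefficient is the one that
Varshamov~\cite{Varshamov} obtained for substitutions and
En Gad~\cite{EnGad} obtained for $t\ge2$ edits over a fixed alphabet. We
derive it from a general result, Theorem~\ref{thm:general}. Informally, if
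each conflict is a local change at $w$ freely chosen places among $n$,
then a fraction $n^{-(w-1)-o(1)}$ of the objects can be kept without
conflict. For one burst, $w-1$ equals the packing coefficient.

\subsection{Proof overview}\label{sec:idea}

Take $t=1$, so that $w=b+2$. We follow the plan of~\cite{EnGad}. We
represent each object by a set of local features and label it by a random
linear hash of that set. We use about $n^{w-1}$ labels, which is too few to
separate all confusable pairs, and then colour the conflicts that remain.

The first difficulty is to find local features. One unstable deletion
typically changes a linear number of positions and values, so neither can
identify an entry. Comparisons between surviving entries do not change,
however. We therefore name an entry by the ascents and descents among the
polylogarithmically many entries after it. For most permutations these
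names are distinct. The features record which names are close in position
and which are consecutive in value. They form a graph of small degree,
which we call the \emph{picture} of the permutation. Passing to a
confusable permutation changes the picture only near $w$ vertices.

The second difficulty is the colouring. In~\cite{EnGad}, the graph of
conflicts with equal labels is bipartite once few words are discarded, and
the proof of this needs $t\ge2$. For one burst, all $n^{b+1}$ or so
extensions of a given pattern are pairwise confusable. A first-moment
estimate then suggests $n^{1-o(1)}$ triangles through a typical
permutation, even among those with its label. We do not use this estimate,
but it explains why we allow more than two colours.

Starting from a permutation $x$, we explore its component and retain a
maximal linearly independent list of picture differences. Retained
differences that act near one another in the picture of $x$ form a
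\emph{block}. A block of $R$ differences has only $(w-1)R+1$ freely chosen
places, and all its differences hash to zero with probability $Q^{-R}$,
where $Q$ is the number of labels. When $Q$ slightly exceeds
$n^{w-1+1/M}$, a union bound shows that blocks are unlikely to have more
than $M$ members.

Every other difference in the component depends linearly on the retained
ones, so it lies inside their supports. After discarding a few exceptional
permutations, it lies inside the support of one block. Each block has at
most $2^M$ states. We number these states by elements of $\F_2^M$ and add
the numbers over all blocks. A conflict changes exactly one summand, so
the sum is a proper colouring.

\subsection{Organization}

Section~\ref{sec:local} defines pictures, states the four locality
conditions and verifies them for permutations.
Sections~\ref{sec:labels} to~\ref{sec:count} use only those conditions.
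They introduce the labels, extract a witness from any large block, and
count witnesses. Section~\ref{sec:main} proves the general bound and both
halves of Theorem~\ref{thm:many}. Sections~\ref{sec:related}
and~\ref{sec:questions} cover earlier work and open questions.

\section{Pictures and local changes}\label{sec:local}

This section shows that confusable permutations differ locally, once they
are drawn in a suitable way. We first state what we need from the drawing.

\subsection{Local systems}

Fix a finite set of \emph{names} with a reflexive symmetric relation
$\sim$. A \emph{chain of length $j$} is a sequence
$u_0\sim u_1\sim\cdots\sim u_j$ of names. An \emph{edge} is a triple
$(u,v,c)$, where the \emph{endpoints} $u,v$ are names and $c$ comes from a
finite set of types. A \emph{picture} is a set of edges, and its
\emph{vertices} are their endpoints. Paths and distances in a picture
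ignore directions and types. We identify sets of edges with vectors over
$\F_2$, so that $+$ denotes symmetric difference.

Given a radius $r$, the \emph{ball} at a vertex $z$ consists of the
vertices within distance $r$ of $z$. The \emph{view} from a tuple of
vertices is the set of edges with an endpoint in one of their balls.

\begin{definition}[Local system]\label{def:system}
Let $K,w\ge2$ and $n,r,M\ge1$ be integers. A \emph{local system} is a graph
$\Gamma$ on a finite set $\cX$, together with a picture $S(x)$ for each
$x\in\cX$ and a function $\Phi$. Writing $V(x)$ for the vertex set of
$S(x)$, we require the following.
\begin{enumerate}
\item[(L1)] Distinct objects have distinct pictures. Each picture $S(x)$
has at most $n$ vertices, and at most $K$ edges at each vertex.
\item[(L2)] For each ordered pair $(y,y')$ adjacent in $\Gamma$, there are
\emph{roots} $z=(z_1,\ldots,z_w)\in V(y)^w$ and an \emph{instruction}
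$\lambda\in\{1,\ldots,K\}$ such that
\[
   S(y)+S(y')=\Phi\bigl(\lambda,z,\text{the view from $z$ in $S(y)$}\bigr).
\]
This \emph{difference} has at most $K$ edges.
\item[(L3)] For each endpoint $u$ of an edge of this difference, some
vertex $v$ in the ball of one of the roots satisfies $u\sim v$.
\item[(L4)] For every $x\in\cX$, two vertices of $S(x)$ joined by a chain
of length at most $2M+2$ are equal or adjacent in $S(x)$.
\end{enumerate}
\end{definition}

The function $\Phi$ is the same for all objects. Condition (L3) says that
a newly created name resembles a nearby old name. Condition (L4) says that
similar names are not found far apart. We fix one choice of roots and
instruction for each ordered adjacent pair, and call the pair with these
data a \emph{step}.

\subsection{Descent windows}

For the rest of this section fix $t,b$ and an integer $1\le M\le\log n$.
Put
\[
\begin{gathered}
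   h=bt,\qquad w=2t+h,\qquad r=h+5,\\
   k=\lceil9(h+t+3)\log n\rceil,\qquad g=6h(M+1),\qquad L=(2g+1)k+g.
\end{gathered}
\]
We take $n$ large enough that $L<n/20$. Positions are read cyclically. The
\emph{descent bits} of $\pi$ are $\delta_i=1$ if $\pi_i>\pi_{i+1}$, and
$\delta_i=0$ otherwise. Call $\pi$ \emph{good} if the $n$ words
$\delta_i\cdots\delta_{i+k-1}$ are pairwise distinct.

\begin{lemma}[Most permutations are good]\label{lem:good}
At most $n!/n^{h+t+1}$ permutations of length $n$ are not good.
\end{lemma}

\begin{proof}
Take $\pi$ uniformly at random, and fix $i$ and $s\not\equiv0\pmod n$. The
event $\delta_j=\delta_{j+s}$ depends only on the relative order of the
entries in positions $P_j=\{j,j+1,j+s,j+s+1\}$. Its probability is $1/3$
if $s\equiv\pm1$, and $1/2$ otherwise. Each $P_j$ meets at most eight
other such sets. Hence at least $k/9$ of the sets $P_i,\ldots,P_{i+k-1}$
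are pairwise disjoint, and the corresponding events are independent. The
words starting at $i$ and $i+s$ therefore agree with probability at most
$2^{-k/9}\le n^{-(h+t+3)}$. Sum over $i$ and $s$.
\end{proof}

Our names are the binary words of length $L$. We write $u\sim v$ if $u$
and $v$ have a common subsequence of length $L-3h$. The \emph{name} of the
entry in position $i$ is $\nu_i=\delta_i\cdots\delta_{i+L-1}$. In a good
permutation, distinct entries have distinct names. Its picture $S(\pi)$
consists of
\begin{itemize}
\item the \emph{position edges} $(\nu_i,\nu_{i+j},j)$, for all $i$ and
$1\le j\le L$;
\item the \emph{value edges} $(\nu_i,\nu_j,\uparrow)$, whenever
$\pi_j=\pi_i+1$;
\item the \emph{marker} $(\nu_1,\nu_1,*)$.
\end{itemize}
Let $\cX$ be the set of good permutations, and let $\Gamma$ join distinct
confusable members of $\cX$.

\begin{lemma}[Pictures are faithful and rigid]\label{lem:rigid}
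Conditions \textup{(L1)} and \textup{(L4)} hold for every $K\ge2L+3$.
\end{lemma}

\begin{proof}
There are $n$ vertices, each on at most $2L+3$ edges. Following the edges
of type $1$ from the marker gives the positions. The value edges form one
directed path, which gives the values. This proves (L1).

On words of length $L$, the quantity $L$ minus the length of a longest
common subsequence satisfies the triangle inequality. So if $\nu_i$ and
$\nu_j$ are joined by a chain of length at most $2M+2$, they have a common
subsequence of length $L-g$. Each word has $g$ unmatched letters, and these
cut the subsequence into at most $2g+1$ runs that are consecutive in both
words. Some run has length at least $(L-g)/(2g+1)=k$. Since $\pi$ is good,
this run occupies the same cyclic positions in both windows. Thus $i$ and
$j$ are at cyclic distance less than $L$, which proves (L4).
\end{proof}

\subsection{A conflict is a local change}

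Let $\pi$ and $\sigma$ be confusable and of length $n$. Then at most $2t$
bursts turn $\pi$ into $\sigma$. Follow the entries through these bursts.
An entry of $\pi$ that is never removed is \emph{kept}, and we identify it
with the corresponding entry of $\sigma$. The other entries of $\pi$ are
\emph{deleted}, and the other entries of $\sigma$ are \emph{inserted}. Kept
entries have the same relative positions and relative values in both
permutations. A \emph{gap} is the stretch between two cyclically
consecutive kept entries. It is \emph{altered} if it contains a deleted or
an inserted entry.

\begin{lemma}[Few gaps are altered]\label{lem:match}
At most $2t$ gaps are altered. The numbers of deleted and inserted entries
are equal, and at most $h$.
\end{lemma}

\begin{proof}
The entries of one burst are consecutive and none of them is kept, so they
lie in one gap. The two numbers are equal because the lengths are equal.
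Their common value is at most $b$ times the number of deletion bursts, and
at most $b$ times the number of insertion bursts. One of these two counts
is at most $t$.
\end{proof}

\begin{lemma}[Locality]\label{lem:locality}
Conditions \textup{(L2)} and \textup{(L3)} hold for some
$K=O_{t,b}(L^2)$.
\end{lemma}

\begin{proof}
Let $\pi,\sigma$ be adjacent in $\Gamma$, and identify each entry of $\pi$
with its name in $\pi$.

\emph{Roots.} The \emph{position root} of an altered gap is the kept entry
that precedes it. The \emph{value root} of an inserted entry is the largest
kept entry below it in $\sigma$. If there is none, it is the smallest kept
entry. This gives at least one root and at most $2t+h=w$ roots. We repeat
a root to obtain exactly $w$.

\emph{The instruction.} For each altered gap, the instruction gives the
index of its root, its numbers of deleted and inserted entries, and the
descent bits of $\sigma$ across it. For each inserted entry, it gives the
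index of its value root and says whether the entry is above or below that
root. It also gives the relative values of the inserted entries. Finally,
it says whether the first entry of $\sigma$ is inserted, and if so which
one it is. Otherwise $\sigma$ begins with the first kept entry of $\pi$.
There are $O_{t,b}(1)$ instructions.

\emph{The edges that can change.} Call the following entries
\emph{active}: the deleted entries, the inserted entries, the roots, the
entries within $2L$ positions of a position root in $\pi$, and the entries
whose value in $\pi$ differs by one from that of a deleted entry.

The $2L$ gaps after an inactive entry are unaltered. Such an entry
therefore has the same name, and the same $L$ successors, in both
permutations. Now take two kept entries that are consecutive in value in
just one of the permutations. Either a deleted entry separates them, in
which case both are active, or an inserted entry does, in which case the
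lower one is a root. If the first entries of $\pi$ and $\sigma$ differ,
both are active. So the edges with no active endpoint are the same in the
two pictures. Let $E_\pi$ and $E_\sigma$ be the sets of remaining edges.
Then
\[
   S(\pi)+S(\sigma)=E_\pi+E_\sigma.
\]
There are $O_{t,b}(L)$ active entries, so this set has $O_{t,b}(L^2)$
edges.

\emph{Reading the change from the view.} All distances here are taken in
$S(\pi)$. Every active entry of $\pi$ is within distance $2$ of a root. The
view and the instruction identify these entries, and hence determine
$E_\pi$.

To find the position neighbours of an active entry in $\sigma$, follow the
edges of type $1$, skip the deleted entries, and splice in the inserted
entries after their position roots. This moves at most $L+h\le2L$ positions
in $\pi$, which is distance at most $2$. To find its value neighbours in
$\sigma$, follow value edges, skip the deleted entries, and splice in the
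inserted entries beside their value roots. This takes at most $h+1$ edges.
For an inserted entry, these walks start at its position root and its
value root respectively. Consequently every kept endpoint of an edge of
$E_\sigma$ is within distance $h+3$ of a root.

It remains to find the names of the endpoints in $\sigma$. Across an
unaltered gap, the descent bit is the first letter of the preceding name in
$\pi$. Across an altered gap, the bits are in the instruction. So the new
name of a kept entry is determined by the next $2L$ entries of $\pi$,
together with the roots and the instruction. These entries are within
distance $h+5=r$ of a root. The name of an inserted entry is found in the
same way from its position root. The marker is located as in the
instruction. Thus $E_\sigma$ is determined as well, and (L2) follows.

\emph{New names resemble old ones.} The endpoints of $E_\pi$ lie in the
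balls themselves. In either permutation, the altered gaps account for at
most $h+2t\le3h$ descent bits, and all other bits are common to both. The
old and new names of a kept entry therefore both contain the first $L-3h$
common bits after that entry, so they are related by $\sim$. For the same
reason, the name of an inserted entry is related to the old name of its
position root. This proves (L3).
\end{proof}

\section{Random labels and the conflict graph}\label{sec:labels}

From here until Section~\ref{sec:general} we work with an arbitrary local
system. Let $Q=2^s$, and choose an independent uniform vector
$\xi_e\in\F_2^s$ for every possible edge $e$. For a set $d$ of edges, put
\[
   H(d)=\sum_{e\in d}\xi_e.
\]
The \emph{label} of $y\in\cX$ is $H(S(y))$. The two ends of a step have
equal labels exactly when its difference $d$ satisfies $H(d)=0$. If
$d_1,\ldots,d_R$ are fixed and linearly independent, then the linear map
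$(\xi_e)\mapsto(H(d_1),\ldots,H(d_R))$ is surjective. Hence
\begin{equation}
   \Pr\bigl[H(d_1)=\cdots=H(d_R)=0\bigr]=Q^{-R}.
\label{eq:independent}
\end{equation}

We will discard the objects at which some difference falls into two parts
that hash to zero separately. Consider a step from $y$ with difference $d$.
Assign each edge of $d$ to the least $i$ such that its first endpoint is
related by $\sim$ to a vertex in the ball at $z_i$. Such an $i$ exists by
(L3). For $J\subseteq\{1,\ldots,w\}$, let $d_J$ be the set of edges
assigned to indices in $J$. Call $y$ \emph{exceptional} if, for some step
from $y$ and some $J$, both $d_J$ and $d+d_J$ are nonempty and both hash to
zero.

\begin{lemma}[Exceptional objects are rare]\label{lem:exceptional}
Each $y\in\cX$ is exceptional with probability at most $2^wKn^w/Q^2$.
\end{lemma}

\begin{proof}
By (L1) and (L2), a step from $y$ is determined by its roots and
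instruction. So there are at most $Kn^w$ such steps, and each has $2^w$
sets $J$. Two disjoint nonempty sets are linearly independent, so
\eqref{eq:independent} applies with $R=2$.
\end{proof}

Let $\Gamma_H$ be the graph on the objects that are not exceptional, in
which two objects are joined if they are adjacent in $\Gamma$ and have the
same label.

\section{Blocks and bounded witnesses}\label{sec:witness}

Fix $H$ and a vertex $x$ of $\Gamma_H$. We show that the component of $x$
can be coloured with $2^M$ colours unless a short list of independent
differences, called a witness, hashes to zero. Put
\[
   D=2(rM+r+1).
\]
Distances between vertices of $S(x)$ are measured in $S(x)$ unless we say
otherwise.

\subsection{Exploring a component}

List the edges of the component of $x$, each oriented as a step, so that
every step starts at $x$ or at an end of an earlier step. Read the list in
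order. \emph{Retain} a step if its difference is outside the span of the
differences retained so far. Every retained difference hashes to zero. When
a step from $y$ is read,
\begin{equation}
   S(y)=S(x)+\text{a sum of differences retained so far}.
\label{eq:state}
\end{equation}

We will give each retained step $w$ \emph{anchors} in $V(x)$. Two retained
steps are \emph{linked} if some anchor of one is within distance $D$ of
some anchor of the other. The connected classes of this relation are the
\emph{blocks}. For a block $B$, let $|B|$ be its number of steps, $A(B)$
its set of anchors, and $\supp B$ the union of its differences. A
\emph{name of $B$} is an endpoint of an edge of $\supp B$. We maintain two
invariants for as long as we can.
\begin{enumerate}
\item[(B1)] Every block $B$ has $|B|\le M$.
\item[(B2)] Every name of $B$ is joined, by a chain of length at most
$|B|$, to a vertex of $S(x)$ within distance $r|B|$ of $A(B)$.
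\end{enumerate}

Suppose that these hold, and that $y$ satisfies \eqref{eq:state}. Every
edge of $S(y)$ lies in $S(x)$ or in the support of a block. So each
$u\in V(y)$ is a vertex of $S(x)$ or a name of a block. Put $\phi(u)=u$ in
the first case. Otherwise let $\phi(u)\in V(x)$ be a vertex given by (B2).
In both cases a chain of length at most $M$ joins $u$ to $\phi(u)$.

Say that $B$ \emph{touches} $u\in V(y)$ if $u$ is related by $\sim$ to a
name of $B$. That name is then joined to $\phi(u)$ by a chain of length at
most $M+1$. Combining this chain with the one in (B2) and applying (L4), we
obtain
\begin{equation}
   \text{if $B$ touches $u$, then $\phi(u)$ is within distance $rM+1$ of
   $A(B)$.}
\label{eq:touch}
\end{equation}
Distinct blocks have disjoint supports. Indeed, by (B2) and (L4), a common
name would place their anchor sets within distance $2rM+1\le D$.

\begin{lemma}[One block per ball]\label{lem:oneblock}
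Assume \textup{(B1)} and \textup{(B2)}, let $y$ satisfy \eqref{eq:state},
and let $z\in V(y)$. At most one block touches a vertex of the ball at $z$
in $S(y)$. If $B$ does so, then $\phi(z)$ is within distance $D$ of $A(B)$.
\end{lemma}

\begin{proof}
Suppose that two blocks touch vertices of the ball. Among the paths of
$S(y)$ inside the ball whose ends are touched by distinct blocks, choose a
shortest one. It has length at most $2r$, possibly zero. Let $u,u'$ be its
ends and $B,B'$ the two blocks.

Suppose an edge of the path lay in the support of a block $B''$. Then $B''$
would touch both endpoints of that edge. As $B''$ differs from $B$ or from
$B'$, a proper subpath would have the same property. So every edge of the
path lies in $S(x)$, and $\phi(u)$ and $\phi(u')$ are within distance $2r$.
By \eqref{eq:touch}, $A(B)$ and $A(B')$ are within distance
$2(rM+1)+2r=D$. This is impossible for distinct blocks.

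For the second statement, take a shortest path in $S(y)$ from $z$ to a
touched vertex $u$. By minimality none of its edges lies in a support.
Hence $\phi(z)$ is within distance $r$ of $\phi(u)$, and \eqref{eq:touch}
applies.
\end{proof}

Now let a step from $y$ with roots $z_1,\ldots,z_w$ be retained. We give it
the anchors $\phi(z_1),\ldots,\phi(z_w)$. A block is a \emph{supplier} of
the step if it touches a vertex in one of the $w$ balls. By
Lemma~\ref{lem:oneblock}, there are at most $w$ suppliers, and each
contains a step linked to the new one. Let $B^*$ be the new block. It
consists of the new step and all old blocks containing a step linked to it.

\begin{lemma}[Growing a block]\label{lem:grow}
The block $B^*$ satisfies \textup{(B2)}.
\end{lemma}

\begin{proof}
The condition persists for names of the old blocks inside $B^*$. Let $u$ be
an endpoint of an edge of the new difference. By (L3), $u\sim v$ for some
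$v$ in the ball at a root $z_i$.

If $v\notin V(x)$, then $v$ is a name of a supplier $B$. Extend its chain
from (B2) by one term, and note that $|B|+1\le|B^*|$.

If $v\in V(x)$, we use the chain $u\sim v$ and must bound the distance from
$v$ to $A(B^*)$. Take a path of length at most $r$ from $z_i$ to $v$ in
$S(y)$. If all its edges lie in $S(x)$, then $z_i\in V(x)$ is an anchor
within distance $r$ of $v$. Otherwise, the last edge of the path outside
$S(x)$ lies in the support of a supplier $B$. Its later endpoint $v'$
belongs to $V(x)$ and is within distance $r-1$ of $v$. By (B2) and (L4),
$v'$ is within distance $r|B|+1$ of $A(B)$. So $v$ is within distance
$r(|B|+1)\le r|B^*|$ of $A(B^*)$.
\end{proof}

The exploration therefore continues until the list ends or some $B^*$ has
more than $M$ steps.

\subsection{A large block gives a witness}

Witnesses must be defined without reference to $H$, so that we can take a
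union bound over them.

\begin{definition}[Witness]\label{def:witness}
A \emph{record} of length $R$ at $x$ is a sequence of $R$ items. Item $j$
consists of $w$ anchors in $V(x)$, a set $I_j\subseteq\{1,\ldots,j-1\}$, an
instruction $\lambda_j$, and $w$ pointers. The record defines sets of edges
$d_1,\ldots,d_R$ in turn. Pointer $i$ of item $j$ selects either anchor $i$
of that item or an endpoint of an edge of $d_1\cup\cdots\cup d_{j-1}$. If
$z$ is the tuple of selected names, then
\[
   d_j=\Phi\Bigl(\lambda_j,z,\text{the view from $z$ in }
        S(x)+\sum_{i\in I_j}d_i\Bigr).
\]
Two items are linked if they have anchors within distance $D$. The record
is a \emph{witness} if $M<R\le wM+1$, its items are connected by links, and
the sets $d_j$ are defined, linearly independent and of size at most $K$.
A witness \emph{survives} if $H(d_j)=0$ for all $j$.
\end{definition}

\begin{lemma}[Bounded witness]\label{lem:witness}
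If some $B^*$ has more than $M$ steps, then a witness at $x$ survives.
\end{lemma}

\begin{proof}
Consider the first time this happens. Take the new step together with its
suppliers, which makes at most $wM+1$ steps. If there are at most $M$, add
the other old blocks inside $B^*$ one at a time until there are more than
$M$. There are then at most $2M\le wM+1$. In both cases we have a connected
set of $R$ retained steps with $M<R\le wM+1$. Their differences are
independent and hash to zero.

The set contains all suppliers of each of its steps, because a step is
merged with its suppliers when it is retained. List the steps in their
original order. For a step from $y$, write $S(y)$ as in \eqref{eq:state}
and omit the differences that do not belong to suppliers. The omitted edges
have no endpoint in the balls at the roots, so the balls and the view do
not change. The differences that remain specify $I_j$. Each root either
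lies in $V(x)$ and equals its anchor, or is a name of a supplier. So the
roots can be given by pointers, and by (L2) the resulting record reproduces
the differences.
\end{proof}

\subsection{Small blocks give a colouring}

\begin{lemma}[Colouring a component]\label{lem:colour}
If no witness at $x$ survives, then the component of $x$ in $\Gamma_H$ has
a proper colouring with $2^M$ colours.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:grow} and~\ref{lem:witness}, the exploration ends with
(B1) and (B2) in force. Let $W_B$ be the span of the differences in a final
block $B$. It has dimension at most $M$, so there is an injective linear
map $\iota_B:W_B\to\F_2^M$. The supports are disjoint, so each $y$ in the
component has a unique expansion
\[
   S(y)+S(x)=\sum_By_B,\qquad y_B\in W_B.
\]
Give $y$ the colour $\sum_B\iota_B(y_B)$.

Consider a step from $y$ to $y'$ in the component, with difference $d$. Its
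part in $W_B$ is $d^B=y_B+y'_B=d\cap\supp B$, and $H(d^B)=0$. Suppose that
an edge of $d^B$ is assigned to the index $i$, as in
Section~\ref{sec:labels}. Then $B$ touches a vertex of the ball at $z_i$.
By Lemma~\ref{lem:oneblock}, all edges assigned to $i$ belong to this same
block. Hence $d^B=d_J$ for some set $J$ of indices.

If two of the parts $d^B$ were nonempty, then $y$ would be exceptional.
Since $d\ne0$ by (L1), exactly one part $d^B$ is nonempty. The colours of
$y$ and $y'$ differ by $\iota_B(d^B)\ne0$.
\end{proof}

\section{Counting witnesses}\label{sec:count}

A witness of length $R$ has $wR$ anchors. Its connectivity saves $R-1$ free
choices among them, and all its other data are cheap to specify.

\begin{lemma}[Counting witnesses]\label{lem:count}
There is an integer $C_0\ge w+1$, depending only on $w$ and $r$, such that
the number of witnesses of length $R$ at any $x\in\cX$ is at most
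\[
   n^{(w-1)R+1}K^{C_0MR}.
\]
\end{lemma}

\begin{proof}
Regard the anchors as filling $wR$ slots, and join two slots if their
anchors are within distance $D$. Let $c$ be the number of components of
this graph. Form a bipartite multigraph between the $R$ items and the $c$
components, with one edge for each slot. It is connected because the items
are connected by links. Therefore $R+c-1\le wR$, that is,
\[
   c\le(w-1)R+1.
\]

To specify the anchors, choose a rooted spanning forest of the graph on
slots, with one tree per component. There are at most $(wR)^{wR}$ choices.
The anchor at the top of each tree has at most $n$ values. Every other
anchor is within distance $D$ of its parent, so it has at most $(K+1)^D$
values. Next, each item has at most $2^R$ choices of $I_j$, at most $K$
instructions, and at most $(1+2KR)^w$ choices of pointers. The total is at
most $n^{(w-1)R+1}T^R$, where
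\[
   T=(wR)^w(K+1)^{Dw}\,2^RK(1+2KR)^w.
\]
Since $R\le wM+1$, $D=2(rM+r+1)$ and $K\ge2$, we have $T\le K^{C_0M}$ for a
suitable $C_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{A Varshamov bound for local systems}\label{sec:general}

\begin{theorem}\label{thm:general}
For all $w\ge2$ and $r\ge1$ there is a constant $C$ with the following
property. In every local system with parameters $n,K,w,r,M$, the graph
$\Gamma$ has an independent set of size at least
\[
   \frac{|\cX|}{n^{w-1+1/M}K^{CM}}.
\]
\end{theorem}

\begin{proof}
Let $Q$ be the least power of two that is at least
$4n^{w-1+1/M}K^{C_0M}$, and fix $x\in\cX$. We have $2(w-1)\ge w$ and
$K^{C_0M}\ge2^wK$. So by Lemma~\ref{lem:exceptional}, $x$ is exceptional
with probability at most $1/16$. By \eqref{eq:independent} and
Lemma~\ref{lem:count}, the probability that some witness at $x$ survives is
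at most
\[
   \sum_{R>M}n^{(w-1)R+1}K^{C_0MR}Q^{-R}
   \le\sum_{R>M}4^{-R}n^{1-R/M}\le\frac1{12}.
\]
Hence, for some $H$, at least half of the objects are not exceptional and
have no surviving witness. Fix this $H$. Use Lemma~\ref{lem:colour} to
colour each component of $\Gamma_H$ that contains such an object.

Among the coloured objects, keep those with the most frequent pair of label
and colour. There are at least $|\cX|/(2^{M+1}Q)$ of them. If two of them
were adjacent in $\Gamma$, they would be adjacent in $\Gamma_H$ and would
have different colours. So they form an independent set, and its size is as
stated with $C=C_0+5$.
\end{proof}

\subsection{Selecting the code}

Take
\[
   M=\Bigl\lceil\sqrt{\log n/\log\log n}\,\Bigr\rceil.
\]
By Lemmas~\ref{lem:rigid} and~\ref{lem:locality}, the good permutations
form a local system with $w=(b+2)t$, $r=bt+5$ and
$K=O_{t,b}(L^2)=O_{t,b}(\log^4n)$. By Lemma~\ref{lem:good}, it has at least
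$n!/2$ objects. An independent set in $\Gamma$ corrects $t$ bursts, so
Theorem~\ref{thm:general} gives a code of redundancy at most
\[
   (w-1)\log n+\frac{\log n}{M}+CM\log K+1
   =\bigl((b+2)t-1\bigr)\log n+O_{t,b}\bigl(\sqrt{\log n\log\log n}\bigr).
\]
This is the upper bound of Theorem~\ref{thm:many}.

\subsection{The packing bound}\label{sec:lower}

Put $G=k+b+1$, and divide the first $G\lfloor n/G\rfloor$ positions into
segments of length $G$. Given a permutation $\pi$, choose $t$ segments and
delete the first $b$ entries of each. We claim that if $\pi$ is good, then
different choices give different patterns.

Suppose that two choices give the same pattern. Let $p$ be the first
position of the first segment that belongs to only one of them. Both
choices delete the same number of entries before $p$. The lists
$\pi_p\cdots\pi_{p+k}$ and $\pi_{p+b}\cdots\pi_{p+b+k}$ therefore occupy the
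same places in the two results, so they have the same pattern. The $k$
descent bits starting at $p$ and at $p+b$ then agree, which contradicts
goodness.

Distinct codewords cannot produce the same pattern of length $n-bt$. With
Lemma~\ref{lem:good}, every code correcting $t$ bursts thus satisfies
\[
   |\cC|\le\frac{(n-bt)!}{\binom{\lfloor n/G\rfloor}{t}}
        +\frac{n!}{n^{(b+1)t+1}}
   =O_{t,b}\Bigl(\frac{n!\,(\log n)^t}{n^{(b+1)t}}\Bigr).
\]
This completes the proof of Theorem~\ref{thm:many}. Setting $t=1$ gives
Theorem~\ref{thm:single}.\qed

\section{Related work}\label{sec:related}

The closest precedent is En Gad's bound for edit-correcting
codes~\cite{EnGad}, and the outline of our argument comes from that paper.
This includes the random linear hash of local features with too few labels,
the removal of exceptional objects, the retention of independent
differences, their grouping into blocks with suppliers, and the union bound
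over bounded witnesses in which overlaps save positions. Its theorem treats
$t\ge2$ bounded substring edits over a fixed alphabet and does not apply to
our channel. Three things are different here. The features couple two
orders on the same unlabelled entries, so one error acts at several distant
places. We replace bipartiteness by a sum of colourings over blocks, which
is what permits $t=1$. We also count witnesses through anchors in the
starting picture, which gives the general Theorem~\ref{thm:general} at the
cost of a larger remainder than the $O(\log\log n)$ of~\cite{EnGad}.

Adding colours over blocks is Sabidussi's colouring of a Cartesian
product~\cite{Sabidussi}. Leaving only small components after a random
first stage is familiar from Beck's algorithm for the local
lemma~\cite{Beck}. Descent sequences have been used against deletions since
the work of Tenengolts~\cite{Tenengolts} and
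Levenshtein~\cite{Levenshtein}. Recording a permutation by its successor
relation appears, for example, in the stable deletion codes of Wang,
Nguyen, Chee and Vu~\cite{WangMulti}.

For stable errors, Levenshtein~\cite{Levenshtein} gave perfect codes for
one deletion. Sun, Zhang and Ge~\cite{SunZhangGe} and Wang et
al.~\cite{WangBurst} correct a burst with leading coefficient $1$. The
distinction between stable and unstable errors is studied
in~\cite{GabrysEtAl}, and bursts in both models are treated
in~\cite{CheeEtAl}. Wu et al.~\cite{WuEtAl} recently constructed systematic
permutation codes for $t$ deletions whose redundancy has the optimal order.
Our concern is the leading coefficient.

For words over a fixed alphabet, Ye and Ge~\cite{YeGe} correct one deletion
burst with redundancy $\log n+O(1)$. There the number of ways to undo the
burst is only linear in $n$, while in the unstable model it is of order
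$n^{b+1}$.

\section{Further questions}\label{sec:questions}

The main remaining problem is the coefficient for $t\ge2$, which lies
between $(b+1)t$ and $(b+2)t-1$. The first open case is two unstable
deletions, where the bounds are $4$ and $5$. Theorem~\ref{thm:general}
saves one power of $n$ however many bursts occur, whereas the packing bound
would require a saving for each burst.

For one burst, the lower-order term is undetermined. Our remainder balances
the term $(\log n)/M$ against the cost $M\log K$ of describing each step of
a witness. We do not know whether $(b+1)\log n+O_b(1)$ can be attained.

Finally, the colouring in Lemma~\ref{lem:colour} is defined by exploring a
whole component, which may be exponentially large. It would be useful to
have codes with coefficient $b+1$ and polynomial-time encoding and
decoding.

\end{document}
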